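\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Note}[Thm]{Notation}
\newcommand{\uin}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\begin{document}

\title{The sharp Birman--Koplienko--Solomyak inequality for commutators in all unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\uin{A^pX-XB^p}\le\uin{\,|AX-XB|^p}$ for positive semidefinite matrices $A$ and $B$, every contraction $X$, every $0<p\le1$, and every unitarily invariant norm. R.\ Bhatia and F.\ Kittaneh, \textit{Some inequalities for norms of commutators}, SIAM J.\ Matrix Anal.\ Appl.\ 18 (1997) 258--263, obtained such an inequality for all nonnegative operator monotone functions with an extra factor $5/4$, and asked whether the factor can be removed. We remove it for a cone of functions that contains all fractional powers and $\log(1+t)$. For arbitrary nonnegative operator monotone functions the question remains open, but we lower the factor to $2e^{1-\pi/2}<1.131$. The proof rests on the exponential representation of operator monotone functions, written in a logarithmic variable, which yields a differential inequality for the singular values of resolvent commutators. The results hold on any Hilbert space when $AX-XB$ is compact.
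\end{abstract}

\section{Introduction}

The following conventions are in force throughout.
\begin{itemize}
\item $H$ is a complex Hilbert space, with inner product linear in the first argument.
\item $B(H)$ is the algebra of bounded operators on $H$, and $B(H)^+$ is its positive cone.
\item $\|\cdot\|$ is the operator norm. A contraction is an operator $X$ with $\|X\|\le1$.
\item For compact $T$, the singular values $s_1(T)\ge s_2(T)\ge\cdots$ are the eigenvalues of $|T|=(T^*T)^{1/2}$, continued by zeros if necessary.
\item $\|T\|_{(k)}=s_1(T)+\dots+s_k(T)$ is the $k$th Ky Fan norm.
\item $\uin{\cdot}$ is a unitarily invariant norm, that is, a symmetric gauge function of the singular values. It may take the value $+\infty$ when $\dim H=\infty$.
\end{itemize}
By Ky Fan's dominance theorem \cite{Bh,GK}, we have $\uin{T}\le\uin{T'}$ for all such norms if and only if $\|T\|_{(k)}\le\|T'\|_{(k)}$ for all $k$.

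\begin{Note}
We write $OM_+$ for the set of continuous functions $f:[0,\infty)\to[0,\infty)$ that are operator monotone.
\end{Note}

These are the representing functions of the connections of Kubo and Ando \cite{KA}, and they have two classical descriptions. The first is additive. By Loewner's theorem \cite[Chap.\ V]{Bh}, $f\in OM_+$ if and only if
\begin{equation}\label{additive}
f(t)=f(0)+\beta t+\int_{(0,\infty)}\frac{t}{t+\lambda}\,\frac{dM(\lambda)}{\lambda},
\end{equation}
where $f(0),\beta\ge0$, the function $M$ is nondecreasing and right-continuous, $M(0+)=0$, and the integral converges. The pair $(\beta,M)$ is determined by $f$.

The second description is exponential \cite[Appendix]{KN}. The nonzero members of $OM_+$ are exactly the functions
\begin{equation}\label{exponential}
g(\lambda)=C\exp\int_0^\infty\left(\frac{t}{1+t^2}-\frac1{t+\lambda}\right)\varphi(t)\,dt,\qquad \lambda>0,
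\end{equation}
with $C>0$ and $\varphi$ measurable, $0\le\varphi\le1$. We call $\varphi$ the \textit{phase} of $g$. If $g(0)=1$, then $f=\log g$ has the form \eqref{additive} with $dM=\varphi\,d\lambda$.

The basic perturbation inequality for $OM_+$ was found by Birman, Koplienko and Solomyak \cite{BKS} for the powers $t^p$, $0<p\le1$, and by Ando \cite{An} in general. For the operator norm see also \cite{KK}. We state the earlier results for matrices.

\begin{Thm}[Birman--Koplienko--Solomyak; Ando]\label{th:Ando}
If $A,B\ge0$ and $f\in OM_+$, then $\uin{f(A)-f(B)}\le\uin{f(|A-B|)}$.
\end{Thm}

It is natural to replace the difference $A-B$ by the generalized commutator $AX-XB$. For unitary $X$ nothing changes. For other $X$, Bhatia and Kittaneh \cite{BK} proved the following.

\begin{Thm}[Bhatia--Kittaneh]\label{th:BK}
If $A,B\ge0$, $f\in OM_+$, and $X$ is a contraction, then
\begin{equation}\label{BK}
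\uin{f(A)X-Xf(B)}\le C\uin{f(|AX-XB|)}
\end{equation}
holds in every unitarily invariant norm with $C=5/4$.
\end{Thm}

They showed that $C=1$ is admissible for $2\times2$ matrices, and they left the following question open.

\begin{Prob}[Bhatia--Kittaneh]\label{prob}
Does \eqref{BK} hold with $C=1$?
\end{Prob}

Work on this type of estimate has concentrated on the powers $t^p$ and on the operator norm; see Boyadzhiev \cite{Bo}, Pedersen \cite{Pe}, and Loring and Vides \cite{LV}. Ricard \cite{Ri} treats powers in noncommutative $L_q$-norms, with a constant larger than one. The closest recent result is due to Herrera \cite{He}, who proved
\begin{equation}\label{Herrera}
\uin{f(A)X-Xf(B)}\le1.01975\,\uin{X}\,f\!\left(\frac{\uin{AX-XB}}{\uin{X}}\right).
\end{equation}
In the operator norm this gives \eqref{BK} with $C=1.01975$. In other norms it does not yield \eqref{BK} with any dimension-free constant. For example, take the trace norm on $n\times n$ matrices, $f(t)=\sqrt t$, $X=I$, and let $A-B$ be a projection of rank one. Then the right side of \eqref{Herrera} exceeds $\sqrt n$, while $\uin{f(|A-B|)}=1$. The difficulty specific to Problem \ref{prob} is that $f$ acts on each singular value separately, so that the right side of \eqref{BK} is not a convex function of $AX-XB$. We know of no published proof of \eqref{BK} with $C=1$ in all norms for any power $0<p<1$, and of no constant below $5/4$ valid for all functions and all norms.

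Our answer is expressed through the function $M$ in \eqref{additive}.

\begin{Def}[The class $\mathcal P$]
The mean phase of $f\in OM_+$ is $\Phi(\lambda)=M(\lambda)/\lambda$, $\lambda>0$. We let $\mathcal P$ be the set of all $f\in OM_+$ whose mean phase is nondecreasing.
\end{Def}

The class $\mathcal P$ is a convex cone. It contains every $f$ for which $M$ is convex, that is, all Thorin--Bernstein functions \cite[Chap.\ 8]{SSV}. In particular it contains
\begin{gather*}
f(t)=t^p,\quad 0<p<1,\qquad\text{with }M'(\lambda)=\frac{\sin\pi p}{\pi}\lambda^p,\\
f(t)=\log(1+t),\qquad\text{with }M'=\mathbf 1_{(1,\infty)}.
\end{gather*}
Our main result solves Problem \ref{prob} for this class.

\begin{Thm}\label{th:main}
Let $A,B\in B(H)^+$, let $X$ be a contraction, and suppose that $AX-XB$ is compact. Then, for every $f\in\mathcal P$ and every $k\ge1$,
\begin{equation}\label{main}
\|f(A)X-Xf(B)\|_{(k)}\le\sum_{j=1}^kf\bigl(s_j(AX-XB)\bigr).
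\end{equation}
In particular, for $0<p\le1$ and every unitarily invariant norm,
\[
\uin{A^pX-XB^p}\le\uin{\,|AX-XB|^p}.
\]
\end{Thm}

Equality holds when $f(0)=0$, $X=I$ and $B=0$, so the constant is optimal. For the whole of $OM_+$ we do not reach $C=1$, but we improve Theorem \ref{th:BK}.

\begin{Thm}\label{th:general}
For every $f\in OM_+$, inequality \eqref{main} holds after its right side is multiplied by
\[
C_0=2e^{1-\pi/2}=1.130\ldots.
\]
\end{Thm}

Our change of variables resembles one in the work of Grabovsky, Milton and Welters \cite{GMW} on Moln\'ar's means. They pass from $g\in OM_+$ to the function $\log g(e^w)-w/2$ and take the bounded phase in \eqref{exponential} as the unknown, so that multiplicative conditions on $g$ become linear ones. We apply a similar change of variables to the singular values of the commutator of $t/(t+e^w)$. Their products need not be analytic in $w$, but they are upper envelopes of functions built from \eqref{exponential}, and the condition $\|X\|\le1$ becomes a linear constraint on the phases at each point of contact. In Section \ref{sec:phase} we derive from this a majorization for the logarithmic derivatives of the singular values (Proposition \ref{pro:key}). In Section \ref{sec:explicit} we integrate it and prove Theorems \ref{th:main} and \ref{th:general}. Section \ref{sec:conclusions} contains consequences, an example showing that the singular values cannot be treated one at a time, and a description of what remains open.

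\section{Description of the singular values by phase functions}\label{sec:phase}

In this section and the next, $A,B\in B(H)^+$, $X$ is a contraction, and
\[
D=AX-XB
\]
is compact, of rank $r\le\infty$. For $w\in\mathbb R$ put
\begin{equation}\label{Y}
Y(w)=A(A+e^w)^{-1}X-XB(B+e^w)^{-1}=e^w(A+e^w)^{-1}D(B+e^w)^{-1}
\end{equation}
and $m_j(w)=s_j(Y(w))$. The second expression shows that $Y(w)$ is compact and has rank $r$. The first has the form $(a-\frac12)X-X(b-\frac12)$ with $0\le a,b\le I$. Therefore
\begin{equation}\label{mbound}
0<m_j(w)\le1\qquad\text{for } j\le r.
\end{equation}

By \textit{Schmidt pairs} of a compact operator $Y$ we mean orthonormal systems $(u_j)$ and $(v_j)$ with $Yv_j=s_j(Y)u_j$ and $Y^*u_j=s_j(Y)v_j$. The first lemma combines two standard devices, antisymmetric tensor powers and the three-lines theorem (see, e.g., \cite{Bh,Si}).

\begin{Lem}\label{lem:threelines}
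Let $Y$ be compact with Schmidt pairs $(u_j,v_j)$, and let $P,Q\in B(H)$ be self-adjoint. For every positive integer $l\le\operatorname{rank}Y$,
\[
\sum_{j=1}^l\log s_j(e^PYe^Q)\ge\sum_{j=1}^l\bigl[\log s_j(Y)+\langle Pu_j,u_j\rangle+\langle Qv_j,v_j\rangle\bigr].
\]
\end{Lem}

\begin{proof}
Let $F(z)$ be the $l$th antisymmetric tensor power of $e^{zP}Ye^{zQ}$. This is an entire function of $z$, and
\[
\|F(z)\|=\prod_{j=1}^l s_j(e^{zP}Ye^{zQ})
\]
depends only on $\operatorname{Re}z$. By the three-lines theorem, $\psi(\tau)=\log\|F(\tau)\|$ is convex on $\mathbb R$. The determinant
\[
d(\tau)=\det\bigl[\langle e^{\tau P}Ye^{\tau Q}v_j,u_i\rangle\bigr]_{i,j=1}^l
\]
is a matrix element of $F(\tau)$ between unit vectors. Hence $|d(\tau)|\le e^{\psi(\tau)}$, with equality at $\tau=0$. At $\tau=0$ the matrix is diagonal with entries $s_j(Y)$, so
\[
\frac{d'(0)}{d(0)}=\sum_{j=1}^l\frac{\langle(PY+YQ)v_j,u_j\rangle}{s_j(Y)}=\sum_{j=1}^l\bigl[\langle Pu_j,u_j\rangle+\langle Qv_j,v_j\rangle\bigr].
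\]
This real number is therefore at most $\psi'(0+)$, and $\psi'(0+)\le\psi(1)-\psi(0)$ by convexity.
\end{proof}

We now attach an operator monotone function to each Schmidt pair.

\begin{Def}[Contact functions]\label{def:contact}
Fix $w_0\in\mathbb R$, put $\lambda_0=e^{w_0}$, and choose Schmidt pairs $(u_j,v_j)$ of $Y(w_0)$. For $j\le r$, let $\nu_j$ be the sum of the spectral measure of $A$ at $u_j$ and the spectral measure of $B$ at $v_j$, so that $\nu_j$ has mass $2$. Let $g_j\in OM_+$ be the function \eqref{exponential} with phase
\[
\varphi_j(t)=\tfrac12\nu_j\bigl((t,\infty)\bigr),
\]
normalized by $g_j(\lambda_0)^2=\lambda_0m_j(w_0)$. The contact functions at $w_0$ are
\[
S_j(w)=2\log g_j(e^w)-w,\qquad w\in\mathbb R.
\]
\end{Def}

\begin{Lem}\label{lem:contact}
The contact functions at $w_0$ have the following properties.
\begin{itemize}
\item[(i)] For every positive integer $l\le r$ and all $w\in\mathbb R$,
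\[
\sum_{j=1}^l\log m_j(w)\ge\sum_{j=1}^lS_j(w),
\]
with equality at $w=w_0$.
\item[(ii)] $|S_j'|\le1$ and $S_j''\ge-\frac12$ on $\mathbb R$.
\item[(iii)] $S_j''(w_0)+\bigl(1-m_j(w_0)\bigr)\bigl(1+S_j'(w_0)\bigr)\ge0$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{exponential} and Fubini's theorem,
\begin{align*}
2\log\frac{g_j(\lambda)}{g_j(\lambda_0)}
&=\int_0^\infty\left(\frac1{t+\lambda_0}-\frac1{t+\lambda}\right)\nu_j\bigl((t,\infty)\bigr)\,dt\\
&=2\log\frac\lambda{\lambda_0}+\int\log\frac{t+\lambda_0}{t+\lambda}\,d\nu_j(t).
\end{align*}
Consequently
\begin{equation}\label{Sj}
S_j(w)=\log m_j(w_0)+w-w_0+\int\log\frac{t+\lambda_0}{t+e^w}\,d\nu_j(t).
\end{equation}

(i): By \eqref{Y} we have $Y(w)=e^{w-w_0}e^PY(w_0)e^Q$, where
\[
P=\log(A+\lambda_0)-\log(A+e^w),\qquad Q=\log(B+\lambda_0)-\log(B+e^w).
\]
The integral in \eqref{Sj} equals $\langle Pu_j,u_j\rangle+\langle Qv_j,v_j\rangle$. Thus (i) follows from Lemma \ref{lem:threelines}.

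(ii): Write $\theta=t/(t+e^w)\in[0,1]$. Differentiating \eqref{Sj} gives
\begin{equation}\label{moments}
1+S_j'(w)=\int\theta\,d\nu_j,\qquad S_j''(w)=-\int\theta(1-\theta)\,d\nu_j.
\end{equation}
Both bounds follow, since $\nu_j$ has mass $2$.

(iii): Put $m=m_j(w_0)$, $a=A(A+\lambda_0)^{-1}$ and $b=B(B+\lambda_0)^{-1}$. Since $X$ is a contraction,
\[
m=\bigl\langle\bigl[(a-\tfrac m2)X-X(b-\tfrac m2)\bigr]v_j,u_j\bigr\rangle
\le\|(a-\tfrac m2)u_j\|+\|(b-\tfrac m2)v_j\|.
\]
With $\theta=t/(t+\lambda_0)$, it follows that
\[
\frac{m^2}2\le\|(a-\tfrac m2)u_j\|^2+\|(b-\tfrac m2)v_j\|^2=\int(\theta^2-m\theta)\,d\nu_j+\frac{m^2}2.
\]
Hence $\int(\theta^2-m\theta)\,d\nu_j\ge0$. By \eqref{moments}, this is (iii).
\end{proof}

The constraint (iii) holds at one point only, and the contact functions change with that point. Because the contact is from below, the constraint nevertheless passes to the envelope, where it can be integrated.

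\begin{Pro}\label{pro:key}
For $j\le r$ the function $m_j$ is locally Lipschitz, and $y_j=1+m_j'/m_j$ satisfies $0\le y_j\le2$ almost everywhere. Moreover, for every positive integer $k\le r$,
\begin{equation}\label{key}
\sum_{j=1}^ky_j(w)\ge\sum_{j=1}^km_j(w)\qquad\text{for a.e. }w\in\mathbb R.
\end{equation}
\end{Pro}

\begin{proof}
For $l\le k$ let $L_l=\sum_{j\le l}\log m_j$. By Lemma \ref{lem:contact}(i) and (ii), the finite function $L_l(w)+lw^2/4$ is a supremum of convex functions, so it is convex. Hence each $L_l$, and with it each $m_j$, is locally Lipschitz. Also, the distributional second derivative of $L_l$ is a locally finite measure with nonnegative singular part. We write $L_l''$ for the density of its absolutely continuous part. At almost every point, $L_l$ has a second-order Taylor expansion whose second derivative is $L_l''$.

Let $w_0$ be such a point for all $l\le k$, and let $S_j$ be the contact functions at $w_0$. The difference $L_l-\sum_{j\le l}S_j$ has a minimum at $w_0$, so
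\[
L_l'(w_0)=\sum_{j=1}^lS_j'(w_0),\qquad L_l''(w_0)\ge\sum_{j=1}^lS_j''(w_0).
\]
Subtracting the equalities for consecutive $l$, we find $y_j(w_0)=1+S_j'(w_0)\in[0,2]$. Lemma \ref{lem:contact}(iii) then gives
\begin{equation}\label{second}
L_k''+\sum_{j=1}^k(1-m_j)y_j\ge0\qquad\text{a.e.}
\end{equation}

Now consider the essentially bounded function
\[
E=\sum_{j=1}^k(y_j-m_j)=L_k'+k-\sum_{j=1}^km_j.
\]
The distribution $E'+E$ is a measure with nonnegative singular part. Since $m_j'+m_j=m_jy_j$, its density is the left side of \eqref{second}. Thus $(e^wE)'\ge0$ in the sense of distributions, and $e^wE(w)$ agrees almost everywhere with a nondecreasing function. That function tends to $0$ as $w\to-\infty$, because $E$ is essentially bounded. Hence $E\ge0$ almost everywhere.
\end{proof}

\section{Explicit bounds for the Ky Fan norms}\label{sec:explicit}

We now turn Proposition \ref{pro:key} into norm inequalities. The map $f\mapsto\Phi$ is linear, so it is enough to treat the functions whose mean phase is a unit step. These are the dilates of
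\[
h(t)=\log(1+t)+\frac t{1+t}.
\]

\begin{Lem}\label{lem:generators}
A function $f:[0,\infty)\to[0,\infty)$ belongs to $\mathcal P$ if and only if
\begin{equation}\label{generators}
f(t)=f(0)+\beta t+\int_{(0,\infty)}h(t/s)\,d\rho(s)
\end{equation}
for some $\beta\ge0$ and some positive measure $\rho$. In that case $\Phi(\lambda)=\rho((0,\lambda])$.
\end{Lem}

\begin{proof}
For $s>0$ let $M_s(\lambda)=\lambda\mathbf 1_{[s,\infty)}(\lambda)$. The measure $dM_s$ consists of an atom of mass $s$ at $s$ and Lebesgue measure on $(s,\infty)$. Therefore
\begin{equation}\label{step}
\int\frac t{t+\lambda}\,\frac{dM_s(\lambda)}\lambda=\frac t{t+s}+\log\left(1+\frac ts\right)=h(t/s).
\end{equation}

($\Rightarrow$): Let $f\in\mathcal P$. We have $\Phi(\lambda)\le\int_{(0,\lambda]}s^{-1}dM(s)\to0$ as $\lambda\to0$. Hence $\Phi$ is the distribution function of a positive measure $\rho$ on $(0,\infty)$, and $M=\int M_s\,d\rho(s)$. Now \eqref{generators} follows from \eqref{additive}, \eqref{step} and Tonelli's theorem.

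($\Leftarrow$): By the same computation, \eqref{generators} implies \eqref{additive} with $M(\lambda)=\lambda\rho((0,\lambda])$.
\end{proof}

It is convenient to replace $w$ by $\varepsilon=e^{-w}$. For $0\le\varepsilon\le1$ put
\[
D_\varepsilon=A(1+\varepsilon A)^{-1}X-XB(1+\varepsilon B)^{-1},\qquad x_j(\varepsilon)=s_j(D_\varepsilon).
\]
Then $x_j$ is continuous on $[0,1]$, $x_j(0)=s_j(D)$, and $x_j(\varepsilon)=m_j(-\log\varepsilon)/\varepsilon$ for $\varepsilon>0$. In particular $x_j$ is locally Lipschitz on $(0,1]$. For $j\le r$ set
\[
z_j=1+(1-\varepsilon)x_j,\qquad \delta_j=\frac{y_j(-\log\varepsilon)}\varepsilon-x_j.
\]

\begin{Lem}\label{lem:flow}
Let $k\le r$ be a positive integer. The following hold for $j\le k$ and almost every $\varepsilon\in(0,1)$, where primes denote derivatives in $\varepsilon$.
\begin{itemize}
\item[(i)] $x_j\le1/\varepsilon$ and $\delta_j\ge-x_j$.
\item[(ii)] $\sum_{j=1}^k\kappa_j\delta_j\ge0$ whenever $\kappa_1\ge\dots\ge\kappa_k\ge0$.
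\item[(iii)] $\displaystyle\left(\frac{x_j}{z_j}\right)'=-\frac{x_j}{z_j^2}\,\delta_j$ \ and \ $\displaystyle x_j+(\log z_j)'=-\frac{(1-\varepsilon)x_j}{z_j}\,\delta_j$.
\end{itemize}
\end{Lem}

\begin{proof}
Statement (i) follows from \eqref{mbound} and $y_j\ge0$. By \eqref{key}, all partial sums $\delta_1+\dots+\delta_l$ with $l\le k$ are nonnegative, so summation by parts gives (ii). Finally, the chain rule gives $x_j'/x_j=-y_j/\varepsilon$, that is, $x_j'+x_j^2=-x_j\delta_j$. Since $z_j'=-x_j+(1-\varepsilon)x_j'$, we have
\[
\left(\frac{x_j}{z_j}\right)'=\frac{x_j'+x_j^2}{z_j^2},\qquad x_j+\frac{z_j'}{z_j}=\frac{(1-\varepsilon)(x_j'+x_j^2)}{z_j},
\]
which proves (iii).
\end{proof}

For $j>r$ the function $x_j$ vanishes identically. Accordingly, in the two proofs below all sums run over $1\le j\le\min(k,r)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
First let $f=h$. Since $\log(1+t)=\int_0^1t(1+\varepsilon t)^{-1}d\varepsilon$, we have
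\begin{equation}\label{hcomm}
h(A)X-Xh(B)=\int_0^1D_\varepsilon\,d\varepsilon+D_1.
\end{equation}
Define
\[
J(\varepsilon)=\sum_j\left[\int_0^\varepsilon x_j(\tau)\,d\tau+\log z_j(\varepsilon)+\frac{x_j(\varepsilon)}{z_j(\varepsilon)}\right].
\]
This function is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. We have $J(0)=\sum_jh(s_j(D))$. Since $z_j(1)=1$, the triangle inequality applied to \eqref{hcomm} gives
\[
\|h(A)X-Xh(B)\|_{(k)}\le J(1).
\]
It therefore suffices to show that $J'\le0$ almost everywhere.

By Lemma \ref{lem:flow}(iii), $J'=-\sum_j\kappa(x_j)\delta_j$, where
\[
\kappa(x)=\frac{(1-\varepsilon)x}z+\frac x{z^2},\qquad z=1+(1-\varepsilon)x.
\]
For $0\le x\le1/\varepsilon$ we have $z\le1/\varepsilon$, and so
\[
\frac{d\kappa}{dx}=\frac{1-\varepsilon}{z^2}+\frac{2-z}{z^3}=\frac{2-\varepsilon z}{z^3}>0.
\]
By Lemma \ref{lem:flow}(i), it follows that $\kappa(x_1)\ge\kappa(x_2)\ge\dots\ge0$. Lemma \ref{lem:flow}(ii) now gives $J'\le0$, which proves \eqref{main} for $h$.

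Replacing $A,B$ by $A/s,B/s$, we obtain \eqref{main} for each function $t\mapsto h(t/s)$. For general $f\in\mathcal P$, Lemma \ref{lem:generators} gives
\[
f(A)X-Xf(B)=\beta D+\int\bigl[h(A/s)X-Xh(B/s)\bigr]\,d\rho(s).
\]
The integral converges in norm, because its integrand is bounded by $h(\|A\|/s)+h(\|B\|/s)$. In particular the left side is compact. By the triangle inequality, its $k$th Ky Fan norm is at most $\sum_j[f(s_j(D))-f(0)]$. This proves \eqref{main}, and the last assertion of the theorem follows by Ky Fan dominance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By \eqref{additive} and the scaling and integration just used, it suffices to treat $f(t)=t/(1+t)$. Put
\[
K(\varepsilon)=\sum_j\frac{x_j(\varepsilon)}{z_j(\varepsilon)}.
\]
Then $K(0)=\sum_jf(s_j(D))$ and $K(1)=\|f(A)X-Xf(B)\|_{(k)}$. By Lemma \ref{lem:flow}(iii),
\begin{equation}\label{Kprime}
K'=-\sum_j\omega(x_j)\delta_j,\qquad\omega(x)=\frac x{(1+(1-\varepsilon)x)^2}.
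\end{equation}
The function $\omega$ increases up to $x=1/(1-\varepsilon)$ and decreases afterwards, and $\omega(1/\varepsilon)=\varepsilon$.

If $\varepsilon\ge\frac12$, then $\omega$ is increasing on $[0,1/\varepsilon]$. Hence $K'\le0$ by Lemma \ref{lem:flow}(i) and (ii).

If $\varepsilon<\frac12$, write $\omega=\min(\omega,\varepsilon)+(\omega-\varepsilon)_+$. The first term is nondecreasing on $[0,1/\varepsilon]$, so its contribution to \eqref{Kprime} is nonpositive. For the second term we use $\delta_j\ge-x_j$. This gives
\[
K'\le\sum_jx_j\bigl(\omega(x_j)-\varepsilon\bigr)_+=\sum_j\frac{x_j}{z_j}\left(\frac{x_j}{z_j}-\varepsilon z_j\right)_+.
\]
By the arithmetic--geometric mean inequality,
\[
\frac{x_j}{z_j}-\varepsilon z_j=\frac1{1-\varepsilon}-\frac1{(1-\varepsilon)z_j}-\varepsilon z_j
\le\gamma(\varepsilon):=\frac1{1-\varepsilon}-2\sqrt{\frac\varepsilon{1-\varepsilon}}.
\]
Also $\gamma\ge0$, since $4\varepsilon(1-\varepsilon)\le1$. Thus $K'\le\gamma K$ almost everywhere on $(0,\frac12)$. The substitution $\varepsilon=\sin^2\vartheta$ yields
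\[
\int_0^{1/2}\gamma(\varepsilon)\,d\varepsilon=\log2-4\int_0^{\pi/4}\sin^2\vartheta\,d\vartheta=\log2+1-\frac\pi2=\log C_0.
\]
Therefore $K(1)\le K(\frac12)\le C_0K(0)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We close with some consequences and limitations of these results. First, for powers the restriction on $\|X\|$ can be removed by homogeneity, and for exponents above one the inequality reverses.

\begin{Thm}[Powers]\label{th:powers}
Let $A,B\in B(H)^+$ and $X\in B(H)$.
\begin{itemize}
\item[(i)] If $0<p<1$ and $AX-XB$ is compact, then
\[
\uin{A^pX-XB^p}\le\|X\|^{1-p}\uin{\,|AX-XB|^p}.
\]
In particular, for all $q\ge p$, including the range $p\le q<1$,
\[
\operatorname{tr}|A^pX-XB^p|^{q/p}\le\|X\|^{q(1-p)/p}\operatorname{tr}|AX-XB|^q.
\]
\item[(ii)] If $p>1$ and $A^pX-XB^p$ is compact, then
\[
\uin{\,|AX-XB|^p}\le\|X\|^{p-1}\uin{A^pX-XB^p}.
\]
\end{itemize}
\end{Thm}

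\begin{proof}
By homogeneity we may assume that $\|X\|=1$. Then (i) is Theorem \ref{th:main}, and the trace inequality is its case of the Schatten norm of exponent $q/p\ge1$. For (ii), apply \eqref{main} to $A^p$, $B^p$ and $f(t)=t^{1/p}$. The sequence $s_j(AX-XB)$ is then weakly majorized by $s_j(A^pX-XB^p)^{1/p}$. The increasing convex function $t^p$ preserves weak majorization \cite[Chap.\ II]{Bh}, and Ky Fan dominance completes the proof.
\end{proof}

Second, the class $\mathcal P$ covers many familiar operator means. Besides the weighted arithmetic and geometric means, it contains the representing functions
\[
\frac{t^p+t^{1-p}}2\qquad\text{and}\qquad\frac{t-1}{\log t}=\int_0^1t^p\,dp
\]
of the Heinz and logarithmic means. It is strictly larger than the Thorin class. For instance, by Lemma \ref{lem:generators} it contains, for every $c>1$, the function
\[
f_c(t)=\sum_{n\in\mathbb Z}c^nh(c^{-2n}t),
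\]
whose measure $dM$ has atoms, and which obeys the scaling law $f_c(c^2t)=cf_c(t)$ studied in \cite{GMW}.

Third, the sums in our argument cannot be replaced by individual singular values. Take
\[
A=\begin{pmatrix}16&4\\4&1\end{pmatrix},\qquad
B=\begin{pmatrix}256&16\\16&1\end{pmatrix},\qquad
X=\frac16\begin{pmatrix}4&4\\0&1\end{pmatrix}.
\]
Then $A,B\ge0$, $\|X\|\le\sqrt{33}/6<1$, and $D=\operatorname{diag}(-512/3,\,8/3)$. We have $D_\varepsilon=D-\varepsilon(AD+DB)+O(\varepsilon^2)$, and the singular values of $D$ are simple. Hence
\[
s_2(D_\varepsilon)=\tfrac83\bigl(1-2\varepsilon+O(\varepsilon^2)\bigr),\qquad
\frac{s_2(D)}{1+\varepsilon s_2(D)}=\tfrac83\bigl(1-\tfrac83\varepsilon+O(\varepsilon^2)\bigr).
\]
Thus the inequality $s_j(f(A)X-Xf(B))\le f(s_j(D))$ fails for $j=2$ and $f(t)=t/(1+\varepsilon t)$ when $\varepsilon>0$ is small.

Finally, we identify what is left of Problem \ref{prob}. By \eqref{additive} and scaling, the question for all of $OM_+$ is equivalent to the question for $f(t)=t/(1+t)$, which does not belong to $\mathcal P$. If $\|D\|\le1$, then $x_j(\varepsilon)\le\|D\|\le1$ for all $\varepsilon$. The weight $\omega$ in \eqref{Kprime} is increasing on $[0,1]$, so $K'\le0$, and \eqref{main} holds for this $f$ as well. The remaining case is $f(t)=t/(1+t)$ with $\|D\|>1$, where Theorem \ref{th:general} places the best constant between $1$ and $2e^{1-\pi/2}$.

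\begin{thebibliography}{99}

\bibitem{An} T.~Ando. Comparison of norms $\uin{f(A)-f(B)}$ and $\uin{f(|A-B|)}$. \textit{Math.\ Z.}, 197:403--409, 1988.

\bibitem{Bh} R.~Bhatia. \textit{Matrix Analysis}. Springer, New York, 1997.

\bibitem{BK} R.~Bhatia and F.~Kittaneh. Some inequalities for norms of commutators. \textit{SIAM J.\ Matrix Anal.\ Appl.}, 18:258--263, 1997.

\bibitem{BKS} M.~Sh.~Birman, L.~S.~Koplienko, and M.~Z.~Solomyak. Estimates of the spectrum of a difference of fractional powers of self-adjoint operators. \textit{Izv.\ Vyssh.\ Uchebn.\ Zaved.\ Mat.}, no.~3:3--10, 1975.

\bibitem{Bo} K.~N.~Boyadzhiev. Some inequalities for generalized commutators. \textit{Publ.\ Res.\ Inst.\ Math.\ Sci.}, 26:521--527, 1990.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein. \textit{Introduction to the Theory of Linear Nonselfadjoint Operators}. Amer.\ Math.\ Soc., Providence, 1969.

\bibitem{GMW} Y.~Grabovsky, G.~W.~Milton, and A.~Welters. Complete characterization of symmetric Kubo-Ando operator means satisfying Moln\'ar's weak associativity. arXiv:2405.20108, 2024.

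\bibitem{He} D.~Herrera. On the commutator modulus of continuity for operator monotone functions. arXiv:2311.17448, 2023.

\bibitem{KK} F.~Kittaneh and H.~Kosaki. Inequalities for the Schatten $p$-norm V. \textit{Publ.\ Res.\ Inst.\ Math.\ Sci.}, 23:433--443, 1987.

\bibitem{KN} M.~G.~Krein and A.~A.~Nudelman. \textit{The Markov Moment Problem and Extremal Problems}. Amer.\ Math.\ Soc., Providence, 1977.

\bibitem{KA} F.~Kubo and T.~Ando. Means of positive linear operators. \textit{Math.\ Ann.}, 246:205--224, 1980.

\bibitem{LV} T.~A.~Loring and F.~Vides. Estimating norms of commutators. arXiv:1301.4252, 2013.

\bibitem{Pe} G.~K.~Pedersen. A commutator inequality. In \textit{Operator Algebras, Mathematical Physics, and Low-Dimensional Topology (Istanbul, 1991)}, pages 233--235. A K Peters, Wellesley, 1993.

\bibitem{Ri} \'E.~Ricard. H\"older estimates for the noncommutative Mazur maps. \textit{Arch.\ Math.}, 104:37--45, 2015.

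\bibitem{SSV} R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek. \textit{Bernstein Functions: Theory and Applications}. De Gruyter, Berlin, second edition, 2012.

\bibitem{Si} B.~Simon. \textit{Trace Ideals and Their Applications}. Amer.\ Math.\ Soc., Providence, second edition, 2005.

\end{thebibliography}

\end{document}
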